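\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm:main}{Theorem~\ref{thm:connected}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary proof that the contact cut graph is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, Islambouli, Min, Sakall{\i}, Starkston and Wu proved that the contact cut graph of a surface with a dividing set is connected. Their proof relies on two theorems: arc slides relate any two arc systems, and Dehn twists generate the mapping class group. We give a short direct proof that uses neither. It makes two contact cut systems agree one curve at a time, and it needs only general position and the description of the arcs crossing an annulus. The two theorems then follow as corollaries.
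\end{abstract}

\maketitle

\section{Introduction}

Graphs built from curves on a surface turn questions about mapping classes and manifolds into questions about paths. Hatcher and Thurston~\cite{HT} used Cerf theory to show that the cut graph is connected, as a step towards a presentation of the mapping class group. Wajnryb~\cite{Waj} later gave an elementary proof, and Kirby and Thompson~\cite{KT} used loops in this graph to measure the complexity of $4$-manifolds. For a surface $\Sigma$ with a dividing set $d$, Castro, Islambouli, Min, Sakall{\i}, Starkston and Wu~\cite{CIMSSW} introduced a subgraph $CC(\Sigma,d)$, the \emph{contact cut graph}. Its oriented paths describe Weinstein domains through the multisections with divides of~\cite{IS}. We give a new proof of their main theorem~\cite[Theorem~4.1]{CIMSSW}.

\begin{thm:main}
The unoriented contact cut graph $CC(\Sigma,d)$ is connected.
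\end{thm:main}

The only earlier proof we know is the original one. It attaches a monodromy to a pair of vertices, factors the monodromy into Dehn twists, and realizes each twist as an edge after a change of arc system. This rests on two substantial results. The first is that any two arc systems are related by arc slides, which is deduced from handle theory in~\cite[Lemma~3.5]{CIMSSW}. The second is the Dehn--Lickorish theorem~\cite{Dehn,Lic} for surfaces with boundary. It is needed with homologically nontrivial twist curves, since each of these curves must cross some arc system exactly once.

Our proof uses neither result, and it involves no monodromy. We choose one curve from each of two contact cut systems and make the two curves equal, without disturbing any curves that the systems already share. We first arrange that they meet $d$ in the same two points. We then match their halves on each side of $d$ by lowering an intersection number. Every move takes place in the annuli left by cutting along all but one curve of a system.

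Several of the techniques come from earlier work. These annuli are used in~\cite[Proposition~3.7]{CIMSSW} to compare smooth and contact type $1$ moves. The surgery in Lemma~\ref{lem:reroute} is a variant of Hatcher's surgery on arcs~\cite{Hat}. Lowering intersection numbers by twists goes back to Lickorish~\cite{Lic}, and Lemma~\ref{lem:match} adapts to arcs the kind of surgery that he and Wajnryb~\cite{Waj} apply to closed curves. The overall plan, with its use of shared curves, is also close to Wajnryb's. Nonseparating arcs with two fixed endpoints were studied by Harer~\cite{Har}. Our detours are closely related to the disordered arcs of Harr, Vistrup and Wahl~\cite{HVW}, except that an arc and a detour together are allowed to separate. No result from these papers is assumed.

\subsection{Outline}
Section~\ref{s:background} recalls the definitions. Section~\ref{s:one} gives two lemmas on changing a single curve, and Section~\ref{s:conn} proves the theorem. In Section~\ref{s:cor}, which is not needed for the proof, we recover the two results used in~\cite{CIMSSW}.

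\section{Background}\label{s:background}

We work in the piecewise linear category, with the definitions of~\cite[Sections~2 and~3]{CIMSSW}. Let $\Sigma$ be a closed oriented surface of genus $g$. Let $d$ be a multicurve dividing it into two homeomorphic connected subsurfaces $\Sigma^+$ and $\Sigma^-$, each with boundary $d$.

\begin{definition}
An \emph{arc system} on a surface with boundary is a family of disjoint properly embedded arcs that cuts it into a disk. A \emph{cut system} on $\Sigma$ is a family $\alpha=\{\alpha_1,\dots,\alpha_g\}$ of disjoint simple closed curves with connected complement. It is a \emph{contact cut system} if it meets each of $\Sigma^+$ and $\Sigma^-$ in an arc system.
\end{definition}

Since $\chi(\Sigma^\pm)=1-g$, an arc system on $\Sigma^\pm$ has $g$ arcs. So each curve $\alpha_i$ of a contact cut system consists of two arcs $\alpha_i^\pm=\alpha_i\cap\Sigma^\pm$ with the same endpoints.

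\begin{definition}
The vertices of the unoriented \emph{contact cut graph} $CC(\Sigma,d)$ are the isotopy classes of contact cut systems. Its edges are given by the following moves.
\begin{itemize}
\item A \emph{contact type $0$ move} slides one curve over another, using a band that follows an arc of $d$.
\item A \emph{contact type $1$ move} applies a Dehn twist, of either sign, about a curve in $\Sigma\setminus d$ that crosses the system exactly once.
\end{itemize}
\end{definition}

In~\cite{CIMSSW}, several successive slides of one curve may also count as a single edge. This does not affect connectedness. We write $\alpha\sim\beta$ if $\alpha$ and $\beta$ are related by a finite sequence of these moves and of isotopies that preserve $d$ as a set. Such systems lie in the same component of $CC(\Sigma,d)$.

\section{Changing one curve of a contact cut system}\label{s:one}

Fix a contact cut system $\alpha$ and an index $i$. Let $A_i(\alpha)$ be the result of cutting $\Sigma^+$ along all the arcs $\alpha_j^+$ with $j\neq i$. This surface is orientable, and cutting it along $\alpha_i^+$ gives a disk. It is therefore an annulus, and $\alpha_i^+$ is a \emph{spanning arc}, that is, a properly embedded arc joining its two boundary circles. These circles are made of intervals of $d$ and of \emph{scars}. There are two scars for each $j\neq i$, one for each side of $\alpha_j^+$.

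\begin{lemma}\label{lem:annulus}
Let $e$ be a spanning arc of $A_i(\alpha)$ with endpoints on $d$, away from the scars.
\begin{enumerate}
\item Contact type $0$ moves and isotopies carry $\alpha_i^+$ to $e$, changing no curve other than $\alpha_i$.
\item If $e$ has the same endpoints as $\alpha_i^+$, then contact type $1$ moves and isotopies carry $\alpha_i^+$ to $e$, changing neither $\alpha_i^-$ nor any other curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to isotopy rel endpoints, $e$ is obtained from $\alpha_i^+$ by dragging its ends around the boundary of the annulus. Dragging an end along an interval of $d$ is achieved by an isotopy of $\alpha_i$. Dragging it past a scar of $\alpha_j^+$ is achieved by a contact type $0$ move of $\alpha_i$ over $\alpha_j$.

(2) Up to isotopy rel endpoints, the two arcs differ by a power of the Dehn twist about the core of the annulus. At each stage the core can be taken to cross the system exactly once.
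\end{proof}

\begin{definition}
Let $a$ be a properly embedded arc in $\Sigma^+$. A \emph{detour} for $a$ is an embedded arc $t\subset\Sigma^+$ with both ends on $a$ and interior disjoint from $a\cup d$, which meets $a$ from the left at one end and from the right at the other. The ends of $t$ may be endpoints of $a$. To \emph{reroute} $a$ along $t$ is to replace the subarc of $a$ between the ends of $t$ by $t$.
\end{definition}

\begin{lemma}\label{lem:reroute}
Let $t$ be a detour for $\alpha_1^+$, and let $a'$ be the rerouted arc. Then $\alpha\sim\alpha'$ for a contact cut system $\alpha'$ that contains the curve $a'\cup\alpha_1^-$ and every curve of $\alpha$ disjoint from $t$.
\end{lemma}

\begin{proof}
Make the curves $\alpha_2,\dots,\alpha_g$ transverse to $t$, and induct on the number of times they cross it. If there are no crossings, then $a'$ is a spanning arc of $A_1(\alpha)$ with the same endpoints as $\alpha_1^+$, and Lemma~\ref{lem:annulus}(2) applies.

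Otherwise, follow $t$ from one end to its first crossing, say with $\alpha_j^+$. In the annulus $A_j(\alpha)$, this piece of $t$ starts on a scar of $\alpha_1^+$, and hence on one of the two boundary circles. Continue from the crossing along $\alpha_j^+$ to the other circle. This gives a spanning arc. Push it off the initial piece of $t$, to the side on which it turns onto $\alpha_j^+$. If it still starts on the scar, drag its initial point along the scar, away from $t$, until it lies on $d$. This creates no crossing with $t$, because the other end of $t$ is on the \emph{other} scar of $\alpha_1^+$.

The resulting spanning arc crosses $t$ fewer times than $\alpha_j^+$ does. By Lemma~\ref{lem:annulus}(1) we may carry $\alpha_j^+$ to it, changing no other curve, and the induction continues.
\end{proof}

The definitions and lemmas of this section apply equally with $\Sigma^+$ and $\Sigma^-$ interchanged.

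\section{Connectedness of the contact cut graph}\label{s:conn}

We now use these two lemmas to prove the theorem.

\begin{theorem}\label{thm:connected}
The unoriented contact cut graph $CC(\Sigma,d)$ is connected. Indeed, $\alpha\sim\beta$ for any two contact cut systems $\alpha$ and $\beta$.
\end{theorem}

The main step is to match two arcs that have the same endpoints.

\begin{lemma}\label{lem:match}
Let $K$ be a set of curves common to the contact cut systems $\alpha$ and $\beta$. Suppose that $\alpha_1,\beta_1\notin K$ meet $d$ in the same two points $p$ and $q$. Then we can change $\alpha$ and $\beta$ within their $\sim$-classes so that $\alpha_1^+=\beta_1^+$, while keeping $K$, $\alpha_1^-$ and $\beta_1^-$ fixed.
\end{lemma}

\begin{proof}
Put $a=\alpha_1^+$ and $b=\beta_1^+$, both oriented from $p$ to $q$. Let $F$ be the complement in $\Sigma^+$ of the curves of $K$. Since an arc system has connected complement, neither $a$ nor $b$ separates $F$. By Lemma~\ref{lem:reroute}, we are free to reroute $a$ or $b$ along any detour in $F$.

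Let $n$ be the number of components of $a\cap b$. Then $n=1$ exactly when $a=b$, so it suffices to lower $n$ whenever $a\neq b$. A small isotopy of $a$ rel endpoints replaces each component of $a\cap b$ by at most one point. We may thus assume that $a\cap b$ consists of $p$, $q$ and $n-2$ transverse crossings. These points cut $b$ into \emph{segments}.

\smallskip
\textbf{Case 1:} \emph{Some segment is a detour for $a$.}

Reroute $a$ along it. At least two points of $a\cap b$ are replaced by a single arc, so $n$ drops.

\smallskip
\textbf{Case 2:} \emph{No segment is a detour for $a$, and $n>2$.}

Each segment now meets $a$ from the left at both ends, or from the right at both ends. Both kinds occur, since $b$ crosses $a$. As $F\setminus a$ is connected, its interior contains an arc from a left segment to a right segment. Passing to a minimal subarc, we get an arc $u$ from a left segment $\sigma$ to a right segment $\sigma'$ that meets $b$ only at its ends.

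Number the points of $a\cap b$ consecutively along $a$. Let $r<s$ be the ends of $\sigma$, and let $r'<s'$ be the ends of $\sigma'$. Then $s-r'\geq2$ or $s'-r\geq 2$. Otherwise
\[
r'<s'\leq r+1\leq s\leq r'+1,
\]
which forces $(r,s)=(r',s')$ and makes $\sigma\cup\sigma'$ a closed curve inside the arc $b$.

So we can choose an end of $\sigma$ and an end of $\sigma'$ with another point of $a\cap b$ between them on $a$. Join these ends by the detour that follows part of $\sigma$, then $u$, then part of $\sigma'$. Rerouting $a$ along it replaces at least three points of $a\cap b$ by two arcs, so $n$ drops.

\smallskip
\textbf{Case 3:} \emph{No segment is a detour for $a$, and $n=2$.}

Here $b$ is a single segment, lying on the same side of $a$ at both ends, say the left. Let $L$, $M$ and $R$ be the components of $F\setminus(a\cup b)$ that lie to the left of $b$, between $b$ and $a$, and to the right of $a$, respectively. They need not be distinct. If $L$ differed from both $M$ and $R$, then $b$ would separate $F$. If $R$ differed from both $L$ and $M$, then $a$ would separate $F$. Hence $L=R$.

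Choose an arc $t$ through this component that leaves $p$ to the left of both arcs and reaches $q$ to the right of both. It is a detour for $a$ and for $b$. Rerouting both along it gives $a=b=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $K$ be the set of curves common to $\alpha$ and $\beta$. If $\alpha\neq\beta$, index the curves so that $\alpha_1,\beta_1\notin K$. It is enough to change $\alpha$ and $\beta$ within their $\sim$-classes, keeping $K$ fixed, until $\alpha_1=\beta_1$. After at most $g$ such steps the two systems agree.

Color each point of $d\setminus(\alpha\cup\beta)$ according to the boundary circle of $A_1(\alpha)$ on which it lies. Both colors occur. The annulus $A_1(\beta)$ gives a second such coloring. Some pair of points $p,q$ is distinguished by both colorings. To see this, take $x,y$ distinguished by the first. If the second does not distinguish them, then it distinguishes some $z$ from both, and the first distinguishes $z$ from one of them.

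Each of the two annuli therefore contains a spanning arc from $p$ to $q$. By Lemma~\ref{lem:annulus}(1), we may assume that both $\alpha_1$ and $\beta_1$ meet $d$ in $\{p,q\}$. Now apply Lemma~\ref{lem:match} in $\Sigma^+$ to get $\alpha_1^+=\beta_1^+$. Applying it in $\Sigma^-$ preserves this equality and gives $\alpha_1^-=\beta_1^-$.
\end{proof}

\section{Arc slides and Dehn twists}\label{s:cor}

The two classical results used in the original proof can now be read off from Theorem~\ref{thm:connected}. Recall that an \emph{arc slide} drags an end of one arc of an arc system along the boundary and then along another arc of the system.

\begin{corollary}
Let $S$ be a compact connected oriented surface with nonempty boundary.
\begin{enumerate}
\item Any two arc systems on $S$ are related by arc slides and isotopy.
\item The mapping class group of $S$ rel boundary is generated by Dehn twists about homologically nontrivial curves.
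\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Sigma$ be the double of $S=\Sigma^+$, with $d=\partial S$.

(1) Double the two arc systems, and join the doubles by Theorem~\ref{thm:connected}. On $\Sigma^+$, a type $0$ move is an arc slide. A type $1$ move either does nothing on $\Sigma^+$ or replaces some $\alpha_i^+$ by another spanning arc of $A_i(\alpha)$. By Lemma~\ref{lem:annulus}(1), such a replacement can also be made by arc slides and isotopy.

(2) A contact cut system $\alpha$ cuts $\Sigma^-$ and $\Sigma^+$ into disks with matching boundaries. So there is a homeomorphism $h_\alpha\colon\Sigma^-\to\Sigma^+$ that fixes $d$ pointwise and sends each $\alpha_i^-$ to $\alpha_i^+$. By the Alexander trick it is unique up to isotopy rel $d$. Its isotopy class is unchanged by isotopies of $\alpha$ preserving $d$. It is also unchanged by type $0$ moves, which perform corresponding slides on the two sides. A type $1$ move about $c$ composes $h_\alpha$ on the left with a twist, of one sign or the other, about $c$ or about $h_\alpha(c)$. This curve crosses a properly embedded arc once, so it is nonzero in $H_1(S)$.

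Given a homeomorphism $f$ of $S$ fixing the boundary pointwise, let $\beta_i=f(\alpha_i^+)\cup\alpha_i^-$. Then $h_\beta=f\circ h_\alpha$. Since $\alpha\sim\beta$, the class of $f$ is a product of such twists.
\end{proof}

\end{document}
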